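\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Singular arcs from an obstacle to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Riemannian distance from a point of $\R^n$ when paths must avoid a compact obstacle with Lipschitz boundary. We prove that every singular point of the distance, and every point of the obstacle, is joined to infinity by an arc lying in the union of the obstacle and the singular set. In particular, an arc of singular points runs from the obstacle to infinity. If the boundary is of class $C^1$, these arcs can be taken Lipschitz continuous. This proves a conjecture of Albano, Cannarsa and Sinestrari in a stronger form, and extends their theorem on high level sets to every hypersurface surrounding the obstacle. An example shows that some regularity of the obstacle is necessary.
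\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the global structure of the set where a distance function with an obstacle fails to be differentiable. A wave front that passes around an obstacle meets itself on the other side, and one expects it to leave behind a trail of singularities that begins on the obstacle and never ends. We prove that this is so in every dimension, for every metric and every Lipschitz obstacle.

Let $n\ge2$. An \emph{obstacle} is the closure $\Ob$ of a nonempty bounded open subset of $\R^n$ with Lipschitz boundary, that is, one which is locally the subgraph of a Lipschitz function. The obstacle may be disconnected, but we assume that $X:=\overline{\R^n\setminus\Ob}$ is connected. The metric is $g_x(v,w)=\langle A(x)v,w\rangle$, where the symmetric matrices $A(x)$ satisfy
\begin{equation}\label{eq:A}
A\in C^2(\R^n),\qquad A(x)\ge c_0^2I\quad\text{for all }x\in\R^n,
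\end{equation}
with $c_0>0$. We fix a target $k_0\notin\Ob$ and, for $x\in X$, denote by $d(x)$ the least $g$-length of a Lipschitz curve in $X$ from $k_0$ to $x$. We set
\[
W=\R^n\setminus(\Ob\cup\{k_0\}),\qquad
\Sigma=\{x\in W:\ d\text{ is not differentiable at }x\},
\]
so that neither the target nor boundary points are counted as singular. Finally, let
\[
d_-=\min_{\partial\Ob}d,\qquad d_+=\max_{\partial\Ob}d,
\]
and let $\Omega$ be the unbounded component of $\{d>d_+\}$. It contains the complement of a ball.

For obstacles of class $C^2$, Albano, Cannarsa and Sinestrari \cite{ACS} proved that each component of a level set $\{d=a\}$ with $a>d_+$ meets $\Sigma$. They also proved that a short Lipschitz singular arc issues from each point of $\Sigma$. They observed that singular arcs may terminate on the obstacle, as happens in the hole of a solid torus, and conjectured that there is nevertheless always propagation along an unbounded arc \cite[Section 6]{ACS}. For the Euclidean metric, Albano, Basco and Cannarsa \cite{ABC} had shown that the generalized gradient flow carries to infinity every singular point outside the convex hull of a connected $C^2$ obstacle. When the obstacle is also convex, they obtained such an arc starting on $\partial\Ob$. In general the flow may stop at a critical point or run into the obstacle, so following a single trajectory is not enough.

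By an \emph{arc to infinity} we mean a continuous injective map ${\bf x}:[0,\infty[\,\to\R^n$ such that $|{\bf x}(t)|\to\infty$ as $t\to\infty$. Our first result is the following.

\begin{theorem}\label{t:main}
Assume \eqref{eq:A}, and let $\Ob$ be an obstacle with Lipschitz boundary.
\begin{enumerate}
\item[(i)] Every point of $\Ob\cup\Sigma$ is the initial point of an arc to infinity contained in $\Ob\cup\Sigma$.
\item[(ii)] There is an arc to infinity with ${\bf x}(0)\in\partial\Ob$ and ${\bf x}(t)\in\Sigma$ for all $t>0$.
\item[(iii)] The set $\Sigma\cap\Omega$ is nonempty, and each of its points is the initial point of a Lipschitz arc to infinity contained in $\Sigma$.
\end{enumerate}
\end{theorem}

Part (iii) gives the conjectured arc. Parts (i) and (ii) describe the singular set all the way down to the obstacle, and they show that level sets play no special role in \cite[Theorem 1]{ACS}.

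\begin{corollary}\label{c:level}
Under the same assumptions, the following holds.
\begin{enumerate}
\item[(i)] If a bounded open set meets $\Ob\cup\Sigma$, then so does its boundary. In particular, a closed hypersurface disjoint from $\Ob$ contains a singular point as soon as it encloses one component of $\Ob$.
\item[(ii)] For every $a\ge d_-$, each component of $\{d=a\}$ meets $\partial\Ob$ or $\Sigma$.
\end{enumerate}
\end{corollary}

For $a>d_+$ and $\partial\Ob\in C^2$, statement (ii) is \cite[Theorem 1]{ACS}. The range $a\ge d_-$ is optimal, since for $A\equiv I$ the lower level sets are spheres on which $d$ is smooth. Our second result gives rectifiability up to the obstacle, in a class which contains that of \cite{ACS}.

\begin{theorem}\label{t:C1}
If in addition $\partial\Ob$ is of class $C^1$, then the arcs in Theorem \ref{t:main}(i) and (ii) can be taken Lipschitz continuous on $[0,\infty[$.
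\end{theorem}

These statements are sharp in several respects. For a Euclidean ball, $\Sigma$ is a single half-line. In Theorem \ref{t:main}(i) one cannot avoid passing through $\Ob$, even from a singular point with $d>d_+$. In (ii), $d$ may be differentiable at ${\bf x}(0)$, by the example in \cite[Section 5]{ACS}. If no regularity is imposed on $\partial\Ob$, then $\Sigma$ may be bounded. We do not know whether Theorem \ref{t:C1} holds for all Lipschitz boundaries.

We use the invariance of $\Sigma$ under the generalized gradient flow, due to Albano, Cannarsa, Nguyen and Sinestrari \cite{ACNS}. We also use the idea of deforming whole paths into the singular set. With it, Cannarsa, Cheng and Fathi \cite{CCF} determined the homotopy type of the singular set of the unconstrained distance from a closed set; see also \cite{CP} for unbounded components in the Euclidean case. These tools suffice for propagation in $\Omega$. They do not apply at the obstacle, which trajectories can graze and where $d$ is not semiconcave with linear modulus. The new part of the proof is a maximum argument that localizes any failure of (i) at one boundary point, followed by two constructions of a singular path reaching the obstacle near that point.

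Section 2 collects the facts we need about the flow, and Section 3 studies how minimizers leave the obstacle. Theorem \ref{t:main} and Corollary \ref{c:level} are proved in Section 4, and Theorem \ref{t:C1} in Section 5. Section 6 contains two examples.

\section{Preliminaries}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\nabla$ for the norm and gradient of $g$. Lengths and geodesics refer to $g$. We denote by $\delta$ the \emph{unconstrained} distance of the complete manifold $(\R^n,g)$, and by $B_r(x)$ its open balls.

By \eqref{eq:A} the exponential map is $C^1$. Since $\nabla_x\delta^2(x,z)=-2\exp_x^{-1}z$, the function $\delta^2$ is $C^2$ near the diagonal. We call a ball $B$ \emph{small} if $\delta^2$ is $C^2$ near $\overline B\times\overline B$ and any two points $x,z\in\overline B$ are joined by a unique shortest geodesic $[x,z]$, whose interior $]x,z[$ lies in $B$. All balls of sufficiently small radius about a given point are small.

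The function $d$ is locally Lipschitz on $X$, and $d(x)\ge c_0|x-k_0|$. A \emph{minimizer} is a shortest curve in $X$ issuing from $k_0$, with unit speed. Minimizers exist, and they are geodesics away from $\partial\Ob$. For $x\in W$, let $P(x)$ be the set of final velocities of the minimizers ending at $x$.

Let $x_0\in W$, and take $r>0$ so that the balls about $x_0$ of radius at most $3r$ are small and have closure in $W$. Put $b=d(x_0)-r$ and $C=\overline{B_{2r}(x_0)}\cap\{d\le b\}$. Then
\begin{equation}\label{eq:min}
d(x)=b+\min_{z\in C}\delta(x,z),\qquad x\in B_{r/3}(x_0).
\end{equation}
Indeed, the point at level $b$ on a minimizer ending at $x$ belongs to $C$, and $[z,x]\subset W$ for every $z\in C$. By the standard theory of minima of $C^2$ functions \cite[Section 3.4]{CS}, $d$ is locally semiconcave in $W$ with linear modulus, and its superdifferential satisfies
\begin{equation}\label{eq:super}
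A^{-1}(x)D^+d(x)=\co P(x).
\end{equation}
We denote by $\nabla d(x)$ the element of least norm of $\co P(x)$, and set $m(x)=\|\nabla d(x)\|$. The function $m$ is lower semicontinuous, $m\le1$, and $\Sigma=\{m<1\}$.

We recall the following result from \cite[Section 3]{ACNS}, where it is stated for locally semiconcave solutions of $\langle A^{-1}Du,Du\rangle=1$ with $A\in C^1$.

\begin{theorem}\label{t:flow}
For every $x\in W$, the inclusion $\dot\gamma\in A^{-1}(\gamma)D^+d(\gamma)$ has a unique maximal solution in $W$ with $\gamma(0)=x$. At every time, the right derivative of $\gamma$ exists, equals $\nabla d(\gamma)$ and is right continuous, and the right derivative of $d\circ\gamma$ equals $m(\gamma)^2$.
\end{theorem}

We call this solution the \emph{trajectory} of $x$ and write it as $\Phi_t(x)$, $0\le t<T(x)$. Its speed is at most $1$ and $d$ does not decrease along it. Hence, if $T(x)<\infty$, it has an endpoint on $\partial\Ob$.

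Part (ii) of the next lemma is the main result of \cite{ACNS}. We include a short version of the proof, to cover metrics of class $C^2$.

\begin{lemma}\label{l:flow}
{\rm(i)} Each point of $W$ has a neighbourhood and a constant $L>0$ such that, for two trajectories $x(t),y(t)$ in that neighbourhood, $\ell(t)=\delta(x(t),y(t))$ satisfies
\begin{equation}\label{eq:ell}
\ell'\le L\big(\ell-|d(y(t))-d(x(t))|\big)\quad\text{a.e.}
\end{equation}
In particular, $\ell(t)\le e^{Lt}\ell(0)$.

{\rm(ii)} If $x\in\Sigma$, then $\Phi_t(x)\in\Sigma$ for all $t<T(x)$.
\end{lemma}

\begin{proof}
We work in the ball where \eqref{eq:min} holds. The functions $\varphi=b+\delta(\cdot,z)$, $z\in C$, have unit gradient and uniformly bounded Hessian, and the Hessian annihilates the gradient. So, for a suitable $L$, along any unit speed geodesic $\sigma$ we have
\[
(\varphi\circ\sigma)''\le \tfrac L2\big(1-|(\varphi\circ\sigma)'|^2\big)\le L\big(1-|(\varphi\circ\sigma)'|\big).
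\]
The semiconcave function $f=d\circ\sigma$ is touched from above at each point by some $\varphi\circ\sigma$. Hence $f''\le L(1-|f'|)$ almost everywhere, while the singular part of $f''$ is nonpositive. Let $\sigma:[0,\ell]\to W$ join $x(t)$ to $y(t)$. By the first variation formula and \eqref{eq:super},
\[
\ell'=g(\nabla d(y),\dot\sigma(\ell))-g(\nabla d(x),\dot\sigma(0))
\le f'(\ell^-)-f'(0^+)\le L\int_0^\ell(1-|f'|).
\]
This gives \eqref{eq:ell}.

Now take $y(t)=x(t+s)$, integrate \eqref{eq:ell}, divide by $s$ and let $s\to0^+$. For $\mu(t)=m(x(t))$ we obtain
\[
\mu(t_2)-\mu(t_1)\le L\int_{t_1}^{t_2}(\mu-\mu^2)\le L\int_{t_1}^{t_2}(1-\mu),\qquad t_1<t_2.
\]
Thus $e^{Lt}(1-\mu(t))$ is nondecreasing. A compact piece of a trajectory is covered by finitely many such balls, and (ii) follows.
\end{proof}

By (i), $T$ is lower semicontinuous and $\Phi$ is locally Lipschitz in $(t,x)$. Define
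\[
\tau(x)=\inf\{t\in[0,T(x)[\ :\ \Phi_t(x)\in\Sigma\},\qquad N=\{x\in W:\tau(x)<\infty\},
\]
with $\inf\emptyset=\infty$. By Theorem \ref{t:flow} and Lemma \ref{l:flow}(ii), for $0<t<T(x)$ we have
\begin{equation}\label{eq:tau}
d(\Phi_t(x))<d(x)+t\iff\tau(x)<t\ \Longrightarrow\ \Phi_t(x)\in\Sigma .
\end{equation}
Therefore $\tau$ is upper semicontinuous, and $N$ is an open set containing $\Sigma$. As in \cite{CCF}, paths in $N$ can be pushed into $\Sigma$.

\begin{lemma}\label{l:push}
Let $J$ be an interval, let $c:J\to N$ be locally Lipschitz, and let $\beta:J\to\,]0,\infty]$ be continuous with $\tau\circ c<\beta$. Then there is a smooth function $\theta$ with $\tau\circ c<\theta<\min\{\beta,T\circ c\}$. For any such $\theta$, the path $s\mapsto\Phi_{\theta(s)}(c(s))$ is locally Lipschitz and lies in $\Sigma$.
\end{lemma}

\begin{proof}
By semicontinuity, near each $s$ some constant satisfies the required inequalities. Combine these constants by a partition of unity, and use \eqref{eq:tau}.
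\end{proof}

Finally, we need not worry about injectivity. Let $\zeta:[0,\infty[\,\to\R^n$ be a continuous path tending to infinity. A path in the Hausdorff space $\R^n\cup\{\infty\}$ contains an arc with the same endpoints, so the image of $\zeta$ contains an arc to infinity starting at $\zeta(0)$. If $\zeta$ is rectifiable on compact intervals, its image has finite $\mathcal H^1$ measure in each bounded set. The arc is then locally rectifiable, and it becomes Lipschitz when parametrized by arc length.

\section{Properties of the length minimizers}

We call a point of $\partial\Ob$ \emph{flat} if a Lipschitz function whose graph describes $\partial\Ob$ locally is differentiable there. The next lemma is classical for smooth boundaries, see \cite{AA}.

\begin{lemma}\label{l:tangent}
Let $\gamma$ be a minimizer such that $\xi=\gamma(t_0)$ is a flat point of $\partial\Ob$ and $\gamma(t)\in W$ for $t_0<t\le t_0+\eps$. Then the right velocity $v$ of $\gamma$ at $t_0$ is tangent to $\partial\Ob$.
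\end{lemma}

\begin{proof}
The velocity exists because $\gamma$ is a geodesic on $]t_0,t_0+\eps]$. Choose affine coordinates with origin $\xi$ in which, locally, $X=\{x_n\ge\varphi(x')\}$ and $\varphi(x')=o(|x'|)$. Then $v_n\ge0$. Along a sequence $s\to0^+$, the vectors $\gamma(t_0-s)/s$ converge to some $u$ with $\|u\|\le1$ and $u_n\ge0$, norms being taken at $\xi$. For fixed $\eta>0$ and small $s$, the polygonal line with vertices
\[
\gamma(t_0-s),\quad\gamma(t_0-s)+\eta se_n,\quad\gamma(t_0+s)+\eta se_n,\quad\gamma(t_0+s)
\]
lies in $X$, so its length is at least $2s$. Dividing by $s$, and letting first $s$ and then $\eta$ tend to $0$, we get $\|v-u\|\ge2$. Hence $u=-v$, and so $v_n=0$.
\end{proof}

The points that are not flat form an $\mathcal H^{n-1}$-null set. This does not make them negligible: the minimizers diffracted by one edge can fill an open set. We get around this by selecting geodesics through a maximum problem. Set
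\[
F_z(x)=d(x)-\delta(x,z),\qquad x\in X,\ z\in\R^n .
\]

\begin{proposition}\label{p:generic}
Let $B_0$ be a small ball with $k_0\notin\overline{B_0}$, and let $K\subset X\cap\overline{B_0}$ be compact and nonempty. Denote by $K_z$ the set of maximum points of $F_z$ on $K$. Then, for almost every $z\in B_0\cap\inte\Ob$,
\begin{enumerate}
\item[(i)] $K_z\cap\partial\Ob$ is at most countable;
\item[(ii)] $\nabla\delta(\cdot,z)(w)\notin P(w)$ for every $w\in K_z\cap W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $M(z)=\max_KF_z$ is $1$-Lipschitz for $\delta$. If $w\in K_z$ and $\xi\in[z,w]$, then $M(\xi)\ge F_\xi(w)=M(z)+\delta(z,\xi)$. So $M$ grows at unit rate along $[z,w]$.

\smallskip
\noindent{\bf Claim.} \emph{For almost every $z\in B_0\cap\inte\Ob$ and every $w\in K_z$, the geodesic $]z,w[$ meets $\partial\Ob$ only at flat points, and transversally.}
\smallskip

We begin with an estimate familiar from the theory of transport rays, see \cite{FM}. Let $E_j$ be the set of midpoints of the geodesic segments in $\overline{B_0}$ of length $2/j$ along which $M$ grows at unit rate. If $\xi$ is the midpoint of such a segment $[\xi_-,\xi_+]$, then
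\[
M(\xi_+)-\delta(\cdot,\xi_+)\le M\le M(\xi_-)+\delta(\cdot,\xi_-),
\]
with equality at $\xi$. Thus $M$ is differentiable at $\xi$, $\nabla M(\xi)$ is the velocity of the segment, and
\[
|M(\xi+h)-M(\xi)-\langle DM(\xi),h\rangle|\le C_j|h|^2\qquad(\xi\in E_j,\ |h|\le1).
\]
Comparing these expansions at two nearby points $\xi,\xi'\in E_j$, on the Euclidean ball with centre $\xi$ and radius $|\xi-\xi'|$, we see that $\nabla M$ is Lipschitz on $E_j$.

Fix $j$, extend $\nabla M|_{E_{2j}}$ to a Lipschitz vector field $Y$ on $\R^n$, and consider the locally Lipschitz map $\Theta(\xi,t)=\exp_\xi(-tY(\xi))$. For $\xi\in E_j$ and $|s|\le 1/(2j)$, the point $\sigma(s)=\exp_\xi(sY(\xi))$ belongs to $E_{2j}$, and $Y(\sigma(s))=\dot\sigma(s)$. Hence
\begin{equation}\label{eq:Theta}
\Theta(\sigma(s),t+s)=\Theta(\xi,t).
\end{equation}
Let $\psi:Q\to\partial\Ob$, with $Q\subset\R^{n-1}$ open, be one of finitely many Lipschitz graph parametrizations covering $\partial\Ob$, and put $H(u,t)=\Theta(\psi(u),t)$. Let $Q_1$ be the null set where $\psi$ is not differentiable. Let $Q_2$ be the set of $u\in Q\setminus Q_1$ such that $\psi(u)\in E_j$ and $Y(\psi(u))=D\psi(u)h$ for some $h\in\R^{n-1}$. For $u\in Q_2$ we have $\psi(u+sh)=\sigma(s)+o(s)$, so \eqref{eq:Theta} gives
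\[
H(u+sh,t+s)=H(u,t)+o(s).
\]
Thus, at each point of $Q_2\times\R$, either $H$ is not differentiable or its Jacobian vanishes. By Rademacher's theorem and the area formula, $H((Q_1\cup Q_2)\times\R)$ is a null set.

Now let $w\in K_z$ and $\xi\in\,]z,w[\,\cap\,\partial\Ob$. Then $\xi\in E_j$ for some $j$, and $z=\Theta(\xi,\delta(z,\xi))$. If $\xi$ is not flat, or if the intersection is not transversal, then $z$ belongs to one of the countably many null sets just found. This proves the claim.

Take $z$ as in the claim and such that $M$ is differentiable at $z$. Note that $z\notin K$. For $w\in K_z$ we have $M\ge d(w)-\delta(w,\cdot)$, with equality at $z$, so the initial velocity of $[z,w]$ is $\nabla M(z)$. Hence $K_z\subset[z,w^*]$, where $w^*$ is the point of $K_z$ farthest from $z$. Transversal intersections are isolated, and (i) follows.

If (ii) failed at $w$, a minimizer would arrive at $w$ with the same velocity as $[z,w]$. The two curves would then coincide back to the last point $\xi$ of $[z,w]$ in $\Ob$. Since $\xi\in\,]z,w[$, the claim would contradict Lemma \ref{l:tangent}.
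\end{proof}

\section{Proof of Theorem \ref{t:main}}

\subsection{Propagation in $\Omega$}

\begin{proposition}\label{p:far}
Every $x\in\Sigma\cap\Omega$ is the initial point of a locally Lipschitz path in $\Sigma$ which tends to infinity.
\end{proposition}

\begin{proof}
Since $d$ does not decrease along the flow, trajectories starting in $\Omega$ stay in $\Omega$, and $T=\infty$ there. We choose a locally Lipschitz path $c:[0,\infty[\,\to N\cap\Omega$ with $c(0)=x$ as follows. If $\Omega\subset N$, we take a polygonal path tending to infinity. Otherwise, we follow a polygonal path in $\Omega$ from $x$ towards a point of $\Omega\setminus N$, up to its first point $x^*\notin N$, and reparametrize it so that $c(s)\to x^*$ as $s\to\infty$.

By Lemma \ref{l:push}, $\zeta(s)=\Phi_{\theta(s)}(c(s))$ lies in $\Sigma$ for a suitable smooth $\theta$. As $T=\infty$, we may assume $\theta(s)\ge s$. In the first case, $d(\zeta(s))\ge d(c(s))\to\infty$. In the second case, for every $t>0$,
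\[
\liminf_{s\to\infty}d(\zeta(s))\ge\lim_{s\to\infty}d(\Phi_t(c(s)))=d(\Phi_t(x^*))=d(x^*)+t
\]
by \eqref{eq:tau}. In both cases $\zeta$ tends to infinity. It remains to precede $\zeta$ by the trajectory from $x$ to $\zeta(0)$, which lies in $\Sigma$.
\end{proof}

\subsection{Localization at a boundary point}

This step serves for both theorems. In the proof of Theorem \ref{t:main}, an \emph{admissible} path is any continuous path. In the proof of Theorem \ref{t:C1}, it is a continuous path which is rectifiable on compact intervals.

Let $Z=\Ob\cup\Sigma$. For $x\in Z$, set $\chi(x)=1$ if some admissible path in $Z$ starts at $x$ and tends to infinity, and $\chi(x)=0$ otherwise. By the end of Section 2, our goal is to prove that $\chi\equiv1$ on $Z$. Clearly $\chi$ is constant along admissible paths in $Z$. In particular it is constant on each of the finitely many components of $\Ob$.

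We extend $\chi$ to $x\in W\setminus\Sigma$. Consider the trajectory of $x$, together with its endpoint if $T(x)<\infty$. If it meets $Z$, it remains in $Z$ from then on, and we let $\chi(x)$ be the common value of $\chi$ at those points. Otherwise we set $\chi(x)=1$. The following properties hold.
\begin{enumerate}
\item[(a)] $\chi$ is constant along each trajectory, endpoint included.
\item[(b)] $\chi$ is locally constant on $N$. Indeed, if $\tau(x)<t<T(x)$, then $\Phi_t$ is a Lipschitz map from a ball about $x$ into $\Sigma$.
\item[(c)] $\chi=1$ on $\Omega$, by Proposition \ref{p:far}.
\end{enumerate}

\begin{proposition}\label{p:local}
Suppose that $\chi\not\equiv1$ on $Z$. Then there are a point $y\in\partial\Ob$, a small ball $B_0=B_{r_0}(y)$ with $k_0\notin\overline{B_0}$, and a set $U\subset W$ such that:
\begin{enumerate}
\item[(U1)] $y\in\overline U$;
\item[(U2)] trajectories starting in $U$ stay in $U$ and do not end on $\partial\Ob\cap\overline{B_0}$;
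\item[(U3)] if $x\in\overline U\cap\overline{B_0}$, and either $x\in N$ or $d(x)>d(y)$, then $x\in\inte U$;
\item[(U4)] no admissible path in $Z$ joins $U\cap\Sigma$ to $\partial\Ob\cap\overline{B_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $\chi$ takes both values on the connected space $X^*=X\setminus\{k_0\}$. So the set $D\subset X^*$ where $\chi|_{X^*}$ is not locally constant is nonempty. It is closed in $X^*$, and bounded by (c). A maximizing sequence for $d$ on $D$ stays away from $k_0$, so $d$ attains its maximum on $D$ at some point $y$.

By (b), $y\notin N$. If $y\in W\setminus N$, then $d(\Phi_t(y))=d(y)+t$ for small $t>0$, so $\Phi_t(y)\notin D$. Since $\chi=\chi\circ\Phi_t$ near $y$, this gives $y\notin D$, which is false. Hence $y\in\partial\Ob$.

Choose $B_0$ so that $\overline{B_0}$ avoids $k_0$ and meets only one component of $\Ob$, and put
\[
U=\{x\in W:\chi(x)\ne\chi(y)\}.
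\]
Since $\chi=\chi(y)$ on $\Ob\cap\overline{B_0}$ and $y\in D$, we have (U1), (U2) and (U4). A point $x$ as in (U3) does not belong to $D$. Thus $\chi\ne\chi(y)$ on a neighbourhood of $x$ in $X$. This forces $x\notin\partial\Ob$ and $x\in\inte U$.
\end{proof}

\subsection{Reaching the obstacle}

Assume that $\chi\not\equiv1$ on $Z$, and let $y,B_0,U$ be as above. We shall contradict (U4).

\begin{definition}
Let $B\subset B_0$ be a ball centred on $\partial\Ob$, and let $V$ be a nonempty union of path components of $U\cap B$. The pair $(B,V)$ is a \emph{trap} if, for all $z$ in some nonempty open subset of $B_0\cap\inte\Ob$, the maximum of $F_z$ on $\overline V$ is attained at some point of $B$.
\end{definition}

\begin{lemma}\label{l:first}
The pair $(B_0,U\cap B_0)$ is a trap.
\end{lemma}

\begin{proof}
Let $z$ belong to the nonempty open set $B_{r_0/2}(y)\cap\inte\Ob$. Among the maximum points of $F_z$ on $\overline{U\cap B_0}$, let $w$ be one closest to $z$.

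Suppose that $d(w)>d(y)$. By (U3), the points $x\in\,]z,w[$ close to $w$ lie in $U\cap B_0$. They satisfy $d(x)\ge d(w)-\delta(x,w)$, and hence $F_z(x)\ge F_z(w)$. This contradicts the choice of $w$.

So $d(w)\le d(y)$. As $F_z(w)\ge F_z(y)$ by (U1), we get $\delta(w,z)\le\delta(y,z)<r_0/2$. Therefore $w\in B_0$.
\end{proof}

\begin{lemma}\label{l:next}
For every trap $(B,V)$ and every $\eps>0$ there is a trap $(B',V')$ such that $\overline{B'}\subset B$, the radius of $B'$ is less than $\eps$, $V'$ is a connected open subset of $V$, and $\tau<\eps$ on $V'$.
\end{lemma}

\begin{proof}
Let $K=\overline V$. Choose $z\in B_0\cap\inte\Ob$ for which Proposition \ref{p:generic} holds and $K_z\cap B\ne\emptyset$.

\emph{Step 1: $K_z\cap B$ is contained in $\partial\Ob$, and is therefore at most countable.} Suppose that $w\in K_z\cap B\cap W$, and consider the unit vector $q=\nabla\delta(\cdot,z)(w)$.

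If $w\in N$, then by (U3) a ball about $w$ lies in $U\cap B$. It meets $V$, so it lies in $V$. Thus $F_z$ has a local maximum at $w$, and $q\in\co P(w)$ by \eqref{eq:super}. Since $\|q\|=1$, it follows that $q\in P(w)$.

If $w\notin N$, then $P(w)=\{\nabla d(w)\}$. By (U2) and the continuity of the flow, $\Phi_t(w)\in\overline V$ for small $t$. Hence
\[
0\ge F_z(\Phi_t(w))-F_z(w)=t\big(1-g(q,\nabla d(w))\big)+o(t),
\]
and again $q=\nabla d(w)\in P(w)$. Both cases contradict Proposition \ref{p:generic}(ii).

\emph{Step 2: if $w\in K_z\cap B$, then $\tau(x)\to0$ as $x\to w$, $x\in V$.} Otherwise there are $\eta>0$ and $x_j\in V$ with $x_j\to w$ and $\tau(x_j)\ge\eta$. We may assume that $B_{3\eta}(w)\subset B$ and $x_j\in B_\eta(w)$. By (U2) we have $T(x_j)>\eta$, and for $t\le\eta$ the points $\Phi_t(x_j)$ lie in $V\cap B_{2\eta}(w)$. By \eqref{eq:tau}, a subsequence of these trajectories converges to a curve $\gamma:[0,\eta]\to\overline V\cap B$ with
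\[
d(\gamma(t))=d(w)+t,\qquad\delta(\gamma(t),w)\le t .
\]
Then $F_z(\gamma(t))\ge F_z(w)$. So the points $\gamma(t)$, which are distinct, all belong to $K_z\cap B$. This contradicts Step 1.

\emph{Step 3.} Fix $w\in K_z\cap B$. By Steps 1 and 2 there is a ball $B'$ about $w$, of radius less than $\eps$, such that $\overline{B'}\subset B$, $K_z\cap\partial B'=\emptyset$, and $\tau<\eps$ on $V\cap B'$. A point $x\in V\cap B'$ close enough to $w$ satisfies
\[
F_z(x)>\sup\{F_z(\xi):\xi\in\overline V\cap\partial B'\},
\]
and this inequality persists for all nearby $z$. Let $V'$ be the path component of $x$ in $U\cap B'$. Then $V'\subset V\cap B'$, and $(B',V')$ is a trap. Since $V'\subset N$, it is open by (U3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $\chi\not\equiv1$ on $Z$. Lemmas \ref{l:first} and \ref{l:next} give traps $(B^k,V_k)$, $k\ge1$, such that the balls $B^k$ shrink to a point $w_\infty\in\partial\Ob\cap B_0$, the sets $V_k$ are open, connected and decreasing, and $\tau<1/(k+1)$ on $V_k$. Pick $x_k\in V_k$ and join $x_k$ to $x_{k+1}$ by a polygonal path $c:[k,k+1]\to V_k$. The resulting path $c:[1,\infty[\,\to U\cap N$ converges to $w_\infty$, and $\tau(c(s))<1/s$. By Lemma \ref{l:push} with $\beta(s)=1/s$, and by (U2), there is a path $\zeta$ in $U\cap\Sigma$ with $\delta(\zeta(s),c(s))<1/s$. It converges to $w_\infty$, which contradicts (U4).

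Hence $\chi\equiv1$ on $Z$, and (i) is proved. To obtain (ii), apply (i) to a point of $\Ob$ and start the arc at its last point in $\Ob$. This arc eventually lies in $\Sigma\cap\Omega$, so (iii) follows from Proposition \ref{p:far}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:level}]
Part (i) is immediate from Theorem \ref{t:main}(i). For (ii), suppose that a component $\Lambda$ of $\{d=a\}$ avoids $\partial\Ob\cup\Sigma$. At each point of $\Lambda$ the Clarke gradient of $d$, which equals $D^+d$, is a single nonzero vector. As in \cite{ACS}, the Lipschitz implicit function theorem \cite[Section 7.1]{Cl} shows that $\Lambda$ is a compact connected hypersurface without boundary. By the Jordan--Brouwer theorem, $\Lambda$ is the boundary of a nonempty bounded open set $G$. By (i), $G$ avoids $\Ob\cup\Sigma$.

Since $a\ge d_-$, a minimizer ending at a point of $\partial\Ob$ where $d=d_-$ does not meet $\Lambda$. Hence $k_0\notin G$. Every minimizer ending in $G$ must then cross $\Lambda$, so $d>a$ in $G$. Thus $d$ has a local maximum in $G$. At that point $m=0$, which contradicts $G\cap\Sigma=\emptyset$.
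\end{proof}

\section{Proof of Theorem \ref{t:C1}}

The construction of Section 4.3 gives no bound on length. For $C^1$ boundaries we replace it by a descent inside $\Sigma$. Admissible paths are now rectifiable on compact intervals. Suppose that $\chi\not\equiv1$ on $Z$, and let $y,B_0,U$ be given by Proposition \ref{p:local}.

Choose affine coordinates with origin $y$ such that $A(y)=I$ and, near $y$,
\[
X=\{\rho\ge0\},\qquad\rho(x)=x_n-\varphi(x'),\qquad\varphi\in C^1,\quad D\varphi(0)=0 .
\]
Take $B=B_r(y)$ so small that, for $x\in B\cap W$, the straight segment from $x$ to $x-\rho(x)e_n$ lies in $B_0$ and in this coordinate neighbourhood, with $\|e_n\|\le2$ along it. After reducing $r$, we also have
\begin{equation}\label{eq:rho}
\langle D\rho(x),p\rangle\le\tfrac1{32}\qquad\text{for all }x\in B\cap W,\ p\in P(x).
\end{equation}
Indeed, suppose this fails for points $x_j\to y$ and vectors $p_j\in P(x_j)$. For large $j$, $\rho$ decreases at rate at least $1/64$ along $t\mapsto\exp_{x_j}(-tp_j)$, on a time interval independent of $j$. Since $\rho(x_j)\to0$, these reversed minimizers reach $\partial\Ob$ transversally, contrary to Lemma \ref{l:tangent}. By \eqref{eq:rho}, $\rho$ grows at rate at most $1/32$ along trajectories in $B$.

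Set
\[
h(x)=d(y)-d(x)+4\rho(x).
\]
Then $h\ge0$ on $U\cap B$. For if $h(x)<0$, then $d>d(y)$ on the whole segment from $x$ to $x-\rho(x)e_n$. By (U3) and connectedness this segment lies in $U$, which is impossible because it ends on $\partial\Ob$.

Call a path in $U\cap B$ from $x$ to $x'$ a \emph{descent} if its length is at most $16(h(x)-h(x'))$. A concatenation of descents is a descent. Define
\begin{gather*}
G=\{x\in U\cap B:\ \delta(x,y)+16h(x)<r/2\},\\
S=\{x\in G:\ m(x)\le1/2\}\subset\Sigma .
\end{gather*}
By (U1), $G$ is nonempty. The value of $\delta(\cdot,y)+16h$ at the end of a descent is at most its value at the start. A descent starting in $G$ therefore ends in $G$, and it stays in $B_{r/2}(y)$ because $h\ge0$.

\smallskip
\noindent{\bf Claim 1.} \emph{The trajectory of any $x\in G$ reaches $S$, and until it first does so it is a descent.}
\smallskip

As long as the trajectory is in $B$ and $m>1/2$, the function $h$ decreases at rate at least $\frac14-\frac4{32}=\frac18$, while the speed is at most $1$. So this part of the trajectory is a descent. It cannot leave $B_{r/2}(y)$, it cannot end on $\partial\Ob$ by (U2), and it cannot last longer than $8h(x)$. Hence there is a first time at which $m\le1/2$.

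\smallskip
\noindent{\bf Claim 2.} \emph{Every $x\in S$ is joined, by a descent in $\Sigma$, to some $x'\in S$ with $h(x')<h(x)$.}
\smallskip

For $0\le s\le s_0$, let
\[
c(s)=x-\tfrac s8e_n,\qquad\zeta(s)=\Phi_s(c(s)).
\]
By (U3), $x\in\inte U$. We take $s_0$ so small that all the trajectories involved stay in $U\cap B$ and in a neighbourhood of $x$ given by Lemma \ref{l:flow}(i), with $e^{Ls_0}\le3/2$. The speed of $c$ is at most $1/4$, so that of $\zeta$ is at most $1+\frac38<2$. Moreover,
\[
d(\zeta(s))-d(c(s))\le d(\Phi_s(x))-d(x)+\tfrac38s+\tfrac14s\le\tfrac78s+o(s),
\]
because $m(x)^2\le1/4$. By \eqref{eq:tau}, $\zeta$ lies in $\Sigma$ if $s_0$ is small. Finally,
\[
d(\zeta(s))\ge d(c(s))\ge d(x)-\tfrac s4,\qquad\rho(\zeta(s))\le\rho(x)-\tfrac s8+\tfrac s{32},
\]
so $h(\zeta(s))\le h(x)-s/8$. Thus $\zeta$ is a descent. We continue it by the trajectory of $\zeta(s_0)$, which lies in $\Sigma$ and reaches $S$ by Claim 1. This proves Claim 2.

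\smallskip
We conclude with the iteration used in Ekeland's principle \cite{E}. For $x\in S$, let $R(x)$ be the set of points of $S$ which can be reached from $x$ by a descent in $\Sigma$. Start from any $x_0\in S$, and choose $x_{k+1}\in R(x_k)$ with
\[
h(x_{k+1})<\inf_{R(x_k)}h+2^{-k}.
\]
The concatenation of the corresponding descents has length at most $16h(x_0)$. It therefore converges to a point $x_\infty\in\overline U\cap B$, and $\delta(x_\infty,y)+16h(x_\infty)<r/2$.

Suppose that $x_\infty\in W$. By lower semicontinuity $m(x_\infty)\le1/2$, so $x_\infty\in\Sigma$, and $x_\infty\in U$ by (U3). Hence $x_\infty\in S$, and $x_\infty\in R(x_k)$ for all $k$. Claim 2 gives $x'\in R(x_\infty)\subset R(x_k)$ with $h(x')<h(x_\infty)$. But $h(x_\infty)\le h(x_{k+1})<h(x')+2^{-k}$ for all $k$, a contradiction.

So $x_\infty\in\partial\Ob\cap B$. We have found a rectifiable path in $Z$ from $x_0\in U\cap\Sigma$ to $\partial\Ob\cap B_0$, contrary to (U4). Hence $\chi\equiv1$ on $Z$. By the end of Section 2, this gives the Lipschitz arcs in (i), and those in (ii) are obtained from them as before. \qed

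\section{Two examples}

In both examples $n=2$ and $k_0=0$.

\subsection{A bounded component of $\Sigma$ reaching above $d_+$}

Let $\Ob$ be the closed unit disc centred at $(4,0)$. Let $A=(1+\lambda f)^2I$, where $\lambda>0$, the function $f\ge0$ is smooth and supported in the disc of radius $1/10$ about $(1,0)$, and $f(1,0)>0$. The half-lines from the origin with polar angles $\pm1/5$ miss the support of $f$ and hit $\Ob$ transversally. Together with an arc of $\partial\Ob$, they bound a bounded open set $G\subset W$ containing $(1,0)$.

Since $A\ge I$, we have $d(x)=|x|$ near the two straight sides of $G$. Hence $\Sigma\cap\partial G=\emptyset$, and $d\le d_+$ on $\partial G$. As $\lambda\to\infty$, $d_+$ stays bounded while $d(1,0)\to\infty$. So, for large $\lambda$, the maximum of $d$ on $\overline G$ exceeds $d_+$ and is attained at a point of $G$. This point is singular, and its component in $\Sigma$ lies in $G$. Thus $\Omega$ cannot be replaced by $\{d>d_+\}$ in Theorem \ref{t:main}(iii).

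\subsection{An irregular obstacle with bounded singular set}

Let $A\equiv I$. For $j\ge5$, put $R_j=1-20\cdot2^{-j}$, and let $\Pi_j$ be the regular polygonal curve whose vertices have modulus $R_j$ and polar angles $2\pi i2^{-j}$, $i\in\mathbb Z$. About each vertex place an open disc of radius $R_j\sin(\pi2^{-j})$. These discs form a ring in which neighbours are tangent. The set $T_j$ of tangency points consists of the midpoints of the sides of $\Pi_j$, with polar angles $(2i+1)\pi2^{-j}$. Different rings lie in disjoint annuli.

Let $\Ob$ be the closure of the union of all the discs. Its boundary is a countable union of circles, and $X$ is the complement of the open discs. Replacing chords by circular arcs, we see that any $x,x'\in X$ are joined in $X$ by a curve of length at most $\frac\pi2|x-x'|$. So $X$ is connected and $d$ is Lipschitz.

Let $\Gamma_j$ be the symmetry group of $\Pi_j$, and let $X_j$ be the part of $X$ on or outside $\Pi_j$. The group $\Gamma_j$ preserves $X_j$ and acts transitively on both $T_j$ and $T_{j+1}$. Since $\Gamma_5$ preserves $X$, the function $d$ is constant on $T_5$. Suppose that $d=c_j$ on $T_j$. As $X\cap\Pi_j=T_j$, on $X_j$ the function $d-c_j$ is the distance from $T_j$ within $X_j$. It is therefore $\Gamma_j$-invariant, and so constant on $T_{j+1}$.

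By induction, $d$ is invariant under every $\Gamma_j$ on the unit circle, and by continuity it is constant there. Hence $d(x)=|x|+{\rm const}$ for $|x|\ge1$, and there are no singular points outside the closed unit disc. Both Theorem \ref{t:main} and Corollary \ref{c:level} thus fail for the closure of an arbitrary bounded open set.

\end{document}
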